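\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\FF}{{\bf F}}
\newcommand{\GG}{{\bf G}}
\newcommand{\HH}{{\bf H}}
\newcommand{\KK}{{\bf K}}
\newcommand{\MM}{{\bf M}}
\newcommand{\NN}{{\bf N}}
\newcommand{\UU}{{\bf U}}
\newcommand{\EE}{{\bf E}}
\newcommand{\tF}{\widetilde{\FF}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ab}{ab}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{Fully residually free pro-$p$ groups that do not split}
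\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pro-$p$ group is called {\bf fully residually free} if each of its finite subsets is mapped injectively by some continuous homomorphism to a free pro-$p$ group. Finitely generated abstract groups with the analogous property embed into iterated centraliser extensions of free groups. Kochloukova and Zalesskii asked whether this remains true for pro-$p$ groups.

We show that it does not. For every prime $p$ we exhibit a fully residually free pro-$p$ group, with six generators and two relations, that has no splitting over a procyclic subgroup. Moreover, a random pro-$p$ group with $n$ generators and $m\geq 5$ relations is a counterexample with probability tending to $1$ as $n-3m\to\infty$. Both results come from a criterion for residual freeness in terms of a single Jacobian matrix.
\end{abstract}

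\section{Introduction}

This paper concerns pro-$p$ groups that can be approximated by free ones, and the extent to which they can be built out of free ones.

For abstract groups the two notions agree. By the work of Kharlampovich and Myasnikov \cite{KM98} and of Sela \cite{Sel01}, a finitely generated fully residually free group, or {\bf limit group}, embeds into a group obtained from a free group by finitely many extensions of centralisers. In particular, every non-abelian limit group splits over a cyclic, possibly trivial, subgroup. Much of the theory of limit groups proceeds by induction on these splittings.

Kochloukova and Zalesskii \cite{KZ11} transferred the construction to pro-$p$ groups. Let $\mathcal G_0$ be the class of free pro-$p$ groups of finite rank. Let $\mathcal G_h$ consist of the amalgamated free pro-$p$ products $\HH\amalg_{\bf C}{\bf A}$ in which $\HH\in\mathcal G_{h-1}$, the subgroup ${\bf C}\leq\HH$ is procyclic and self-centralising, and ${\bf A}$ is a free abelian pro-$p$ group of finite rank with ${\bf C}$ as a direct summand. The class $\LL$ of {\bf pro-$p$ limit groups} consists of the finitely generated subgroups of groups in $\bigcup_h\mathcal G_h$. The introduction of \cite{KZ11} asks how $\LL$ compares with the class of fully residually free pro-$p$ groups. We deal with one of the two possible inclusions.

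\medskip
\noindent{\bf Question of Kochloukova and Zalesskii:} Does every finitely generated fully residually free pro-$p$ group belong to $\LL$?
\medskip

The question is raised again by Casals-Ruiz, Kazachkov and Remeslennikov \cite{CKR16}, who construct fully residually free pro-$p$ groups by means of exponential groups. Kochloukova and Zalesskii \cite{KZ10} showed that certain Demushkin groups are fully residually free. More recently, Souza and Zalesskii \cite{SZ26} gave new examples and non-examples of pro-$p$ limit groups among Demushkin groups. On the structural side, Snopce and Zalesskii \cite{SZ14} proved that groups in $\LL$ decompose as graphs of pro-$p$ groups with procyclic or trivial edge groups.

Our first result answers the question in the negative. It shows that the splitting theorem for limit groups already fails for pro-$p$ groups.

\begin{main}[{\bf An explicit counterexample}]\label{A}
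Let $p$ be a prime and let $\Theta=(\theta_{ij})$ be an integer $3\times 3$ matrix whose characteristic polynomial is irreducible modulo $p$. The pro-$p$ group
\[
\GG=\Big\langle a_1,a_2,a_3,b_1,b_2,b_3\ \Big|\ [a_1,b_1][a_2,b_2][a_3,b_3],\ \ \prod_{i,j}[a_i,b_j]^{\theta_{ij}}\Big\rangle
\]
has the following properties.
\begin{enumerate}
\item It is fully residually free.
\item It fixes a vertex whenever it acts on a pro-$p$ tree with procyclic edge stabilisers.
\item It does not belong to $\LL$.
\end{enumerate}
\end{main}

This behaviour is typical of groups with few relations.

\begin{main}[{\bf Random groups}]\label{B}
Let $m\geq5$ and $n\geq 3m+3$. Choose $r_1,\dots,r_m$ independently, with respect to the Haar measure, in the Frattini subgroup of the free pro-$p$ group of rank $n$, and let $\GG$ be the pro-$p$ group with these relations. With probability at least
\[
1-p^{\,3m+2-n}-16\,n\,p^{\,5-n},
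\]
the group $\GG$ is fully residually free, fixes a vertex whenever it acts on a pro-$p$ tree with abelian edge stabilisers, and does not belong to $\LL$.
\end{main}

Residual freeness can also be certified by the cup product alone.

\begin{main}[{\bf Cup products of large rank}]\label{C}
Let $\GG$ be a finitely presented pro-$p$ group and let $m=\dim H^2(\GG,\Fp)\geq1$. Suppose that, for every non-zero linear map $\lambda\colon H^2(\GG,\Fp)\to\Fp$, the bilinear form $\lambda(\alpha\cup\beta)$ on $H^1(\GG,\Fp)$ has rank at least $5m$. Then $\GG$ is fully residually free.
\end{main}

For $m=1$ this applies to Demushkin groups with at least five generators, and there it overlaps with the work cited above. In all three theorems, residual freeness is deduced from the following criterion.

\begin{main}[{\bf The Jacobian criterion}]\label{D}
Let $\GG=\langle x_1,\dots,x_d,z_1,\dots,z_t\mid r_1,\dots,r_m\rangle$ be a pro-$p$ group with $d\geq2$, and let $\FF$ be the free pro-$p$ group on $x_1,\dots,x_d$. Suppose that there is a homomorphism $\phi\colon\GG\to\FF$, sending each $x_a$ to itself, such that the matrix $\big(\phi(\partial r_j/\partial z_l)\big)$ defines a map $\Fp[[\FF]]^t\to\Fp[[\FF]]^m$ with finite cokernel. Then the following holds.
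\begin{enumerate}
\item Every finite subset of $\GG$ is mapped injectively by some homomorphism $\GG\to\FF$.
\item Every countable abstract subgroup of $\GG$ embeds into $\FF$.
\item The cohomological dimension of $\GG$ is at most $2$.
\end{enumerate}
\end{main}

The strategy comes from the thesis of Morales \cite{Mor21}, which builds on a criterion of Jaikin-Zapirain \cite{Jai24}. There, a map from an abstract group to a free pro-$p$ group is shown to be injective by linearising it. Freeness reduces the problem to the mod-$p$ abelianisation of a kernel, Fox calculus describes this module, and injectivity is then proved for modules over the group algebra.

A non-free pro-$p$ group has no continuous embedding into a free one, so we need a version of this method for families of maps (Lemma~\ref{tool}). The module step also changes. In \cite{Mor21} it is a comparison of dimensions over a universal division ring. Here we embed the relevant module into a product of the modules $\Fp[[\FF]]/\Fp[[\FF]](w-1)$, and the only rank computation we need is for the augmentation ideal of a two-generated subgroup (Proposition~\ref{joint}).

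Two classical ideas take us from modules back to groups. One is the use of large powers, which goes back to Baumslag \cite{Bau62}. The other is successive approximation along a central series, as in the work of Labute \cite{Lab67} and Sonn \cite{Son74} on Demushkin groups.

\subsection{Structure of the exposition}
\begin{itemize}
\item {\bf Section 2} gathers the facts about free pro-$p$ groups that we use.
\item {\bf Section 3} shows how to correct an approximate solution of a system of equations.
\item {\bf Section 4} solves the linearised problem. Its main result is Proposition~\ref{position}.
\item {\bf Section 5} returns to groups and proves Theorem~\ref{D}.
\item {\bf Section 6} verifies the criterion from the quadratic part of the relations and proves Theorem~\ref{C}.
\item {\bf Section 7} rules out splittings and proves Theorems~\ref{A} and~\ref{B}.
\end{itemize}

\subsection{Notation and conventions}
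\begin{enumerate}
\item The prime $p$ is arbitrary. Subgroups, submodules and ideals are closed, generation is topological, and homomorphisms are continuous, unless we use the word \emph{abstract}. The trivial group counts as procyclic.
\item We write $[g,h]=ghg^{-1}h^{-1}$, $\Phi(\HH)=\HH^p[\HH,\HH]$ and $\HH_{\ab}=\HH/[\HH,\HH]$. Abelian normal sections are left modules under conjugation, and we write them additively.
\item The augmentation ideal of $\Fp[[\HH]]$ is $I_\HH$. Its powers are $I_\HH^n$, and a direct sum of $m$ copies is $I_\HH^{\oplus m}$.
\item The letter $\FF$ denotes the free pro-$p$ group on $x_1,\dots,x_d$. We put $\La=\Z_p[[\FF]]$, $R=\Fp[[\FF]]$ and $I=I_\FF$. A bar over a matrix with entries in $\La$ denotes its reduction to $R$.
\item In a free pro-$p$ group with a finite basis $B$, the Fox derivatives are defined by $g-1=\sum_{u\in B}(\partial g/\partial u)(u-1)$ in the completed group algebra over $\Z_p$.
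\end{enumerate}

\section{Free pro-$p$ groups}\label{prelim}

We use the following standard facts; see \cite[Chapter 7]{RZ} and \cite[Chapter 7]{Wil98}.
\begin{itemize}
\item[(F1)] Subgroups of free pro-$p$ groups are free. Free pro-$p$ groups are projective. A pro-$p$ group $\HH$ with $H_2(\HH,\Fp)=0$ is free.
\item[(F2)] An open subgroup of index $q$ in $\FF$ has rank $(d-1)q+1$. Centralisers of non-trivial elements of $\FF$ are procyclic.
\item[(F3)] The ring $R$ is the ring of power series over $\Fp$ in the non-commuting variables $x_a-1$. In particular, it is a domain, $I$ is free on the $x_a-1$ as a left and as a right module, and $I^n/I^{n+1}\cong(\FF/\Phi(\FF))^{\otimes n}$.
\end{itemize}

\begin{lemma}\label{ranktwo}
Let $w,w'\in\FF$ be elements that do not commute. If $a,b\in R$ and $a(w-1)+b(w'-1)=0$, then $a=b=0$.
\end{lemma}
\begin{proof}
The subgroup $\HH=\langle w,w'\rangle$ is free and non-abelian, so it is free on $w,w'$. Hence $I_\HH$ is a free left $\Fp[[\HH]]$-module on $w-1$ and $w'-1$. Since $R$ is a free profinite right $\Fp[[\HH]]$-module, the induced map $R\,\widehat\otimes_{\Fp[[\HH]]}I_\HH\to R$ is injective.
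\end{proof}

\begin{lemma}\label{comm}
Let $\EE$ be a normal subgroup of a pro-$p$ group $\KK$ and put $\EE'=\EE^p[\EE,\KK]$. Then $[\EE,\Phi(\KK)]\subseteq[\EE',\KK]$.
\end{lemma}
\begin{proof}
We work modulo $[\EE',\KK]$. Then $[\EE,\KK]$ is central in $\KK$, so the commutator map $\EE\times\KK\to[\EE,\KK]$ is a homomorphism in each variable. As $[e,k]^p=[e^p,k]=1$, its values lie in an elementary abelian group. Thus $k\mapsto[e,k]$ vanishes on $\Phi(\KK)$.
\end{proof}

For the rest of this section, $\tF$ is a free pro-$p$ group with a finite basis $B$.

\begin{lemma}\label{var}
Let $\phi,\phi'\colon\tF\to\HH$ be homomorphisms that agree modulo an abelian normal subgroup $A$ of $\HH$. Put $c(g)=\phi'(g)\phi(g)^{-1}\in A$. Then
\[
c(g)=\sum_{u\in B}\phi(\partial g/\partial u)\cdot c(u)\qquad\text{for all } g\in\tF .
\]
\end{lemma}
\begin{proof}
Both sides are derivations $\tF\to A$ for the action through $\phi$, and they agree on $B$.
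\end{proof}

Let $V=\Hom(\tF,\Fp)$. For $r\in\Phi(\tF)$, the class of $r-1$ in $I_{\tF}^2/I_{\tF}^3$ is a bilinear form $\omega_r$ on $V$, by (F3). Explicitly, if $\{u^*\}$ is the basis of $V$ dual to $B$, then $r-1\equiv\sum_{u,v}\omega_r(u^*,v^*)(u-1)(v-1)$ modulo $I_{\tF}^3$. Hence, in $\Fp[[\tF]]$,
\begin{equation}\label{foxlin}
\frac{\partial r}{\partial v}\equiv\sum_{u\in B}\omega_r(u^*,v^*)\,(u-1)\pmod{I_{\tF}^2}.
\end{equation}
The map $r\mapsto\omega_r$ is a homomorphism, and every $\omega_r$ is skew-symmetric. Since $\omega_{[g,h]}(\alpha,\beta)=\alpha(g)\beta(h)-\alpha(h)\beta(g)$, the subgroup $[\tF,\tF]$ maps onto the space of alternating forms.

Let $\mathrm{UT}_3(\Fp)$ be the group of upper unitriangular $3\times3$ matrices, and let $E_{ij}$ be the matrix units. If $\psi\colon\tF\to\mathrm{UT}_3(\Fp)$ is a homomorphism whose $(1,2)$ and $(2,3)$ entries are $\alpha$ and $\beta$, then the expansion of $r-1$ gives
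\begin{equation}\label{heis}
\psi(r)=1+\omega_r(\alpha,\beta)E_{13}.
\end{equation}

\section{Correcting approximate solutions}\label{solving}

Let $\tF$ be free on $x_1,\dots,x_d,z_1,\dots,z_t$, and let $r_1,\dots,r_m\in\tF$. For $\zeta\in\FF^t$, let $\phi_\zeta\colon\tF\to\FF$ fix each $x_a$ and send $z_l$ to $\zeta_l$. We write $r(\zeta)=\phi_\zeta(r)$, and we call $\zeta$ a {\bf solution} if $r_j(\zeta)=1$ for all $j$. Consider the $m\times t$ matrix
\[
J_\zeta=\big(\phi_\zeta(\partial r_j/\partial z_l)\big)_{j,l}
\]
over $\La$. We abbreviate $J=J_{(1,\dots,1)}$ and put
\[
Y=\La^m/J\La^t .
\]
Here $\La^m$ and $\La^t$ are spaces of columns, so $Y$ is a right $\La$-module.

Suppose that a subgroup $\KK\leq\FF$ acts trivially on $Y$. This means that
\begin{equation}\label{triv}
y(k-1)\in J\La^t\qquad\text{for all } y\in\La^m \text{ and } k\in\KK .
\end{equation}
Let $A$ be a profinite left $\La$-module, and let $A'$ be the subgroup generated by the elements $(k-1)a$ with $k\in\KK$ and $a\in A$. Multiplying (\ref{triv}) on the right by $a$, we see that every column with entries in $A'$ lies in $JA^t$.

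\begin{lemma}[{\bf Correction of solutions}]\label{lift}
Let $\KK$ and $\EE$ be normal subgroups of $\FF$ such that $\KK$ acts trivially on $Y$ and $\EE\subseteq\Phi(\KK)$. Let $\zeta\in\Phi(\KK)^t$ satisfy $r_j(\zeta)\in[\EE,\KK]$ for all $j$. Then there is a solution $\zeta'$ with $\zeta'_l\equiv\zeta_l$ modulo $\EE$ for all $l$.
\end{lemma}
\begin{proof}
Put $\EE_1=\EE$ and $\EE_{i+1}=\EE_i^p[\EE_i,\KK]$. These are normal subgroups of $\FF$ with trivial intersection. By Lemma~\ref{comm}, the group $A_i=\EE_i/[\EE_{i+1},\KK]$ is centralised by $\Phi(\KK)$. In particular, it is abelian.

Suppose that $\xi\in\Phi(\KK)^t$ satisfies $r_j(\xi)\in[\EE_i,\KK]$ for all $j$. The image of $[\EE_i,\KK]$ in $A_i$ is the subgroup $A_i'$ defined above. So there is $\eta\in\EE_i^t$ such that $r_j(\xi)=-(J\eta)_j$ in $A_i$ for all $j$. The entries of $\xi$ act trivially on $A_i$, so $J_\xi$ acts on $A_i^t$ as $J$ does. Let $\eta\xi$ be the entrywise product. By Lemma~\ref{var},
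\[
r_j(\eta\xi)\,r_j(\xi)^{-1}=(J\eta)_j\quad\text{in } A_i .
\]
Hence $r_j(\eta\xi)\in[\EE_{i+1},\KK]$.

Starting with $\xi=\zeta$ and $i=1$, we obtain a sequence of tuples whose $i$-th correction lies in $\EE_i^t$. Its limit is the required solution.
\end{proof}

\section{The linearised problem}\label{linear}

We keep the notation of Section~\ref{solving}. Throughout this section we assume that $d\geq2$, that $(1,\dots,1)$ is a solution, and that $Y/pY=R^m/\bar JR^t$ is finite.

Let $\GG=\langle x_1,\dots,x_d,z_1,\dots,z_t\mid r_1,\dots,r_m\rangle$. Sending every $z_l$ to $1$ defines a retraction $\pi\colon\GG\to\FF$, whose kernel we call $\NN$. Let $\widetilde\NN$ be the normal closure of the $z_l$ in $\tF$. Then $\widetilde\NN/\Phi(\widetilde\NN)$ is the free left $R$-module on the $z_l$, and the class of $r_j$ is the $j$-th row of $\bar J$. Therefore
\[
X:=\NN/\Phi(\NN)=R^t/R^m\bar J,
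\]
where $R^t$ and $R^m$ are now spaces of rows.

Let $\KK$ be the kernel of the action of $\FF$ on $Y$.

\begin{lemma}\label{Kbig}
There is an integer $\rho$ such that every subgroup of $\FF/\KK$ can be generated by $\rho$ elements. The group $\KK$ is not procyclic.
\end{lemma}
\begin{proof}
Since $Y/pY$ is finite, $Y$ is a finitely generated $\Z_p$-module. So its automorphism group maps, with finite kernel, to some $\mathrm{GL}_s(\Z_p)$. The numbers of generators of the pro-$p$ subgroups of $\mathrm{GL}_s(\Z_p)$ are bounded \cite[Section 5.1]{DDMS}, and this gives $\rho$. If $\KK$ were procyclic, every open subgroup of $\FF$ would be generated by $\rho+1$ elements, contrary to (F2).
\end{proof}

\begin{defi}
A {\bf test pair} $(w,\delta)$ consists of an element $w\in\KK$, possibly trivial, and a column $\delta\in\La^t$ such that $J\delta=y(w-1)$ for some $y\in\La^m$.
\end{defi}

By (\ref{triv}), every $w\in\KK$ and every $y\in\La^m$ occur in some test pair. A test pair defines a homomorphism of left $R$-modules
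\[
X\longrightarrow R/R(w-1),\qquad v\mapsto v\bar\delta .
\]
The next proposition says that these maps are jointly injective.

\begin{prop}\label{joint}
Let $v\in R^t$ be a row such that $v\bar\delta\in R(w-1)$ for every test pair $(w,\delta)$. Then $v\in R^m\bar J$.
\end{prop}
\begin{proof}
Taking $w=1$, we see that $v\bar\delta=0$ whenever $J\delta=0$. So there is a homomorphism of right $\La$-modules
\[
f\colon J\La^t\to R,\qquad f(J\delta)=v\bar\delta .
\]
Let $e_1,\dots,e_m$ be the standard basis of $\La^m$, and fix $j$. For $1\neq w\in\KK$, the hypothesis and (\ref{triv}) give $f(e_j(w-1))=c_w(w-1)$ for some $c_w\in R$. This element is unique because $R$ is a domain.

We claim that $c_w$ does not depend on $w$. Let $w,w'\in\KK$ be elements that do not commute. Since $ww'-1=(w-1)w'+(w'-1)$ and $f$ is right linear,
\[
f(e_j(ww'-1))=c_w(w-1)+\big(c_w(w-1)+c_{w'}\big)(w'-1).
\]
On the other hand, this element equals
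\[
c_{ww'}(ww'-1)=c_{ww'}(w-1)+c_{ww'}w\,(w'-1).
\]
By Lemma~\ref{ranktwo}, $c_{ww'}=c_w$ and $c_ww=c_w(w-1)+c_{w'}$. Thus $c_w=c_{w'}$. If two non-trivial elements of $\KK$ commute, then they have the same procyclic centraliser, and by Lemma~\ref{Kbig} some element of $\KK$ lies outside it. The claim follows.

Call the common value $c^{(j)}$, and let $c=(c^{(1)},\dots,c^{(m)})$. Let $\mathfrak k$ be the right ideal of $\La$ generated by the elements $w-1$ with $w\in\KK$. It is two-sided because $\KK$ is normal. We have shown that $f(y)=c\bar y$ for all $y\in\mathfrak k^{\oplus m}$. Now take any $\delta\in\La^t$ and any $1\neq w\in\KK$. Then $J\delta(w-1)\in\mathfrak k^{\oplus m}$, so
\[
v\bar\delta\,(w-1)=f\big(J\delta(w-1)\big)=c\bar J\bar\delta\,(w-1).
\]
Cancelling $w-1$ and letting $\delta$ vary, we obtain $v=c\bar J$.
\end{proof}

We now pass to a finite quotient of $\FF$. If $\UU$ is an open normal subgroup of $\FF$ and $(w,\delta)$ is a test pair with $w\in\UU$, then $v\mapsto v\bar\delta$ is a well-defined map $X\to\Fp[\FF/\UU]$.

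\begin{lemma}\label{finite}
Let $X_1$ be an open subgroup of $X$. There are an integer $k$ and an open normal subgroup $\UU_1$ of $\FF$ with the following property. For every open normal subgroup $\UU$ of $\FF$ contained in $\UU_1$, there are $k$ test pairs $(w_i,\delta_i)$ with $w_i\in\UU$ such that the kernel of
\[
X\to\Fp[\FF/\UU]^k,\qquad v\mapsto(v\bar\delta_i)_i,
\]
is contained in $X_1$.
\end{lemma}
\begin{proof}
The set $X\setminus X_1$ is compact. By Proposition~\ref{joint}, there are test pairs $(u_i,\varepsilon_i)$, $1\leq i\leq k$, and an open normal subgroup $\UU_1$ such that, for every $v\notin X_1$, some $v\bar\varepsilon_i$ has its image in $\Fp[\FF/\UU_1]$ outside the left ideal generated by $u_i-1$.

Given $\UU\leq\UU_1$, let $n_i$ be the order of $u_i$ modulo $\UU$, and put
\[
\nu_i=1+u_i+\dots+u_i^{n_i-1},\qquad w_i=u_i^{n_i},\qquad \delta_i=\varepsilon_i\nu_i .
\]
As $(u_i-1)\nu_i=w_i-1$, each $(w_i,\delta_i)$ is a test pair. The algebra $\Fp[\FF/\UU]$ is a free right module over the group algebra of the cyclic group generated by $u_i$. So the left annihilator of $\nu_i$ in it is the left ideal generated by $u_i-1$. Hence, for $v\notin X_1$, some $v\bar\delta_i$ is non-zero in $\Fp[\FF/\UU]$.
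\end{proof}

Next we put the elements $w_i$ in general position. For $w\in\UU$, let $[w]$ be its class in the $\Fp[\FF/\UU]$-module $\UU/\Phi(\UU)$.

\begin{prop}[{\bf Test pairs in general position}]\label{position}
Let $X_1$ be an open subgroup of $X$. For every sufficiently small open normal subgroup $\UU$ of $\FF$, there are test pairs $(w_i,\delta_i)$, $1\leq i\leq h$, that satisfy the following conditions.
\begin{enumerate}
\item Each $w_i$ belongs to $\KK\cap\UU$.
\item If $v\in X$ and $v\bar\delta_i=0$ in $\Fp[\FF/\UU]$ for all $i$, then $v\in X_1$.
\item The vectors $g\cdot[w_i]$, indexed by $g\in\FF/\UU$ and $1\leq i\leq h$, are non-zero and pairwise non-proportional.
\end{enumerate}
\end{prop}
\begin{proof}
We start from the $k$ test pairs of Lemma~\ref{finite} and break each one into three. Let $(w,\delta)$ be one of them, with $J\delta=y(w-1)$, and write $w=abc$ with $a,b,c\in\KK\cap\UU$. By (\ref{triv}), we can choose $\delta_a$ and $\delta_b$ with
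\[
J\delta_a=y(a-1),\qquad J\delta_b=ya(b-1).
\]
Then $\delta_c=\delta-\delta_a-\delta_b$ satisfies $J\delta_c=yab(c-1)$. So $(a,\delta_a)$, $(b,\delta_b)$ and $(c,\delta_c)$ are test pairs whose columns add up to $\delta$. For any choice of factorisations, the resulting $h=3k$ pairs satisfy (1) and (2).

To obtain (3), we choose the factorisations at random. Let $q=|\FF:\UU|>1$, and let $S$ be the image of $\KK\cap\UU$ in $\UU/\Phi(\UU)$. The quotient of $\UU/\Phi(\UU)$ by $S$ is the Frattini quotient of $\UU\KK/\KK$. So, by (F2) and Lemma~\ref{Kbig},
\[
\dim S\geq(d-1)q+1-\rho .
\]
Choose all the classes $[a]$ and $[b]$ independently and uniformly in $S$. Then each of the $h$ resulting classes $[w_i]$ is uniform in $S$, and any two of them are independent.

Let $g\in\FF/\UU$ have order $p$, and let $\UU'$ be the preimage of $\langle g\rangle$ in $\FF$. The group $\UU'/\UU^p[\UU,\UU']$ is cyclic modulo a central subgroup, so it is abelian. By (F2) it is generated by $(d-1)q/p+1$ elements. Its subgroup $\UU/\UU^p[\UU,\UU']$ is the cokernel of $g-1$ on $\UU/\Phi(\UU)$. Hence the space of vectors fixed by $g$ has dimension at most $(d-1)q/p+1$. It follows that the probability that some $[w_i]$ is fixed by a non-trivial element of $\FF/\UU$ is at most $hq\,p^{\rho-q/2}$.

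The probability that $[w_{i'}]=\lambda g\cdot[w_i]$ for some $i\neq i'$, $\lambda\in\Fp$ and $g\in\FF/\UU$ is at most $h^2pq\,p^{\rho-q}$. Since $h$ and $\rho$ do not depend on $\UU$, both events can be avoided when $q$ is large. In that case every $[w_i]$ is non-zero. Moreover, $g\cdot[w_i]=\lambda[w_i]$ forces $\lambda=1$, because $g$ has $p$-power order, and hence $g=1$. This proves (3).
\end{proof}

\section{Maps to free pro-$p$ groups}

The following lemma is our substitute for the embedding criterion of \cite{Jai24,Mor21}. It says that maps to free groups separate elements as soon as they come close enough to being injective on the mod-$p$ abelianisation. The argument is a variant of one of Stallings \cite{Sta65}.

\begin{lemma}[{\bf Linearisation}]\label{tool}
Let $\NN$ be a pro-$p$ group and let $1\neq g\in\NN$. There is an open subgroup $\NN_g\supseteq\Phi(\NN)$ with the following property. If $\MM$ is a free pro-$p$ group and $\phi\colon\NN\to\MM$ is a homomorphism with $\phi^{-1}(\Phi(\MM))\subseteq\NN_g$, then $\phi(g)\neq1$.
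\end{lemma}
\begin{proof}
Let $n$ be such that $g-1\in I_\NN^n\setminus I_\NN^{n+1}$. Choose an epimorphism $\psi\colon\NN\to P$ onto a finite $p$-group such that $\psi(g)-1\notin I_P^{n+1}$, and put $\NN_g=\psi^{-1}(\Phi(P))$.

Let $\phi$ be as in the statement. The map $\NN\to P/\Phi(P)$ factors through the image of $\NN$ in the profinite vector space $\MM/\Phi(\MM)$, so it extends to the whole of that space. As $\MM$ is projective, there is a homomorphism $\chi\colon\MM\to P$ such that $\chi\phi$ and $\psi$ agree modulo $\Phi(P)$.

The algebra maps induced by $\chi\phi$ and $\psi$ then agree modulo $I_P^2$ on $I_\NN$. Hence they agree modulo $I_P^{n+1}$ on $I_\NN^n$. Thus $\chi\phi(g)-1\notin I_P^{n+1}$, and $\phi(g)\neq1$.
\end{proof}

A solution $\zeta$ induces a homomorphism $\GG\to\FF$, which we also denote by $\phi_\zeta$.

\begin{prop}\label{approx}
Under the assumptions of Section~\ref{linear}, let $T$ be a finite subset of $\GG\setminus\{1\}$ and let $\UU_0$ be an open subgroup of $\FF$. There is a solution $\zeta\in\UU_0^t$ such that $\phi_\zeta(g)\neq1$ for all $g\in T$.
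\end{prop}
\begin{proof}
Let $X_1$ be the intersection of the subgroups $\NN_g/\Phi(\NN)$ of $X$ given by Lemma~\ref{tool}, for $g\in T\cap\NN$. Choose $\UU\leq\UU_0$ and test pairs $(w_i,\delta_i)$ as in Proposition~\ref{position}, with $\UU$ so small that $\pi(g)\notin\UU$ for all $g\in T\setminus\NN$. Let $\kappa$ be a power of $p$ with $\kappa\geq h|\FF:\UU|$ and $\kappa\geq p$. Put
\[
\KK_0=\KK\cap\UU,\qquad \MM=\text{the normal closure of } w_1^\kappa,\dots,w_h^\kappa \text{ in } \FF .
\]
Note that $\MM\subseteq\Phi(\KK_0)$, and that $\MM$ is free by (F1). The rest of the proof has three steps.

\medskip
{\bf Step 1: a free module inside a quotient of $\MM$.} For $u\in\UU$ we have $u^\kappa-1=(u-1)^\kappa$ in $\Fp[[\UU]]$. So $\MM\subseteq1+I_\UU^\kappa$, and there is an $\FF$-equivariant homomorphism
\[
\sigma\colon\MM\to I_\UU^\kappa/I_\UU^{\kappa+1}\cong(\UU/\Phi(\UU))^{\otimes\kappa},\qquad \mu\mapsto\mu-1 .
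\]
It vanishes on $\MM^p[\MM,\UU]$, and $g\cdot\sigma(w_i^\kappa)=(g\cdot[w_i])^{\otimes\kappa}$.

These tensors are linearly independent. Indeed, let $\ell$ be one of the vectors $g\cdot[w_i]$. For each of the other vectors, choose a linear form that vanishes on it but not on $\ell$. There are fewer than $\kappa$ such forms. Add further forms that do not vanish on $\ell$, until there are $\kappa$ in total. Their tensor product is non-zero on $\ell^{\otimes\kappa}$ and vanishes on all the other tensors. We conclude that the elements $\sigma(w_i^\kappa)$ freely generate a free $\Fp[\FF/\UU]$-module.

\medskip
{\bf Step 2: construction of the solution.} Let $m_i$ be the class of $w_i^\kappa$ in the $\La$-module $\MM_{\ab}$. Then $(w_i-1)m_i=0$. Choose $\xi\in\MM^t$ whose image in $\MM_{\ab}^t$ is the column $\sum_i\delta_im_i$, and write $J\delta_i=y_i(w_i-1)$. By Lemma~\ref{var}, applied in $\FF/[\MM,\MM]$, the image of the column $(r_j(\xi))_j$ in $\MM_{\ab}^m$ is
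\[
\sum_iJ\delta_im_i=\sum_iy_i(w_i-1)m_i=0 .
\]
Put $\EE=\MM^p[\MM,\KK_0]$. By Lemma~\ref{comm},
\[
r_j(\xi)\in[\MM,\MM]\subseteq[\MM,\Phi(\KK_0)]\subseteq[\EE,\KK_0].
\]
Lemma~\ref{lift}, applied to $\KK_0$ and $\EE$, gives a solution $\zeta$ that is congruent to $\xi$ modulo $\EE$. In particular, $\zeta\in\MM^t\subseteq\UU_0^t$ and $\sigma(\zeta_l)=\sigma(\xi_l)$ for all $l$.

\medskip
{\bf Step 3: no element of $T$ is killed.} The maps $\phi_\zeta$ and $\pi$ agree modulo $\MM\subseteq\UU$. So $\phi_\zeta(g)\neq1$ for $g\in T\setminus\NN$, and $\phi_\zeta(\NN)\subseteq\MM$.

The composition $\sigma\phi_\zeta$ is $\FF$-equivariant on $\NN$, so it induces an $R$-linear map on $X$. Evaluating on the generators $z_l$ shows that this map is
\[
v\mapsto\sum_i(v\bar\delta_i)\cdot\sigma(w_i^\kappa).
\]
By Step 1 and Proposition~\ref{position}(2), its kernel is contained in $X_1$. Since $\sigma$ vanishes on $\Phi(\MM)$, every element of $\NN$ that $\phi_\zeta$ sends into $\Phi(\MM)$ lies in $\NN_g$, for each $g\in T\cap\NN$. By Lemma~\ref{tool}, $\phi_\zeta(g)\neq1$ for these $g$ too.
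\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Call a solution $\zeta$ \emph{regular} if $R^m/\bar J_\zeta R^t$ is finite. By hypothesis, a regular solution exists.

Given a regular solution $\zeta$, replace the generators $z_l$ by $z_l'=\zeta_l^{-1}z_l$. This turns $\zeta$ into $(1,\dots,1)$. By the chain rule, it multiplies the $l$-th column of $J_\zeta$ on the right by the unit $\zeta_l$, so the cokernel does not change. Hence Proposition~\ref{approx} applies near every regular solution: for any finite set $T\subseteq\GG\setminus\{1\}$, there are solutions arbitrarily close to $\zeta$ that kill no element of $T$. Applying this to the quotients of distinct elements of a finite set proves (1).

For (2), we first check that regularity is an open condition. If $\zeta$ is regular, then $(I^e)^{\oplus m}\subseteq\bar J_\zeta R^t$ for some $e$. If $\zeta'$ is close to $\zeta$, then $\bar J_{\zeta'}\equiv\bar J_\zeta$ modulo $I^{e+1}$, and so
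\[
(I^e)^{\oplus m}\subseteq\bar J_{\zeta'}R^t+(I^{e+1})^{\oplus m}.
\]
Iterating, we get $(I^e)^{\oplus m}\subseteq\bar J_{\zeta'}R^t$. Thus the regular solutions form a non-empty locally compact space. For each $g\neq1$, those with $\phi_\zeta(g)\neq1$ form an open subset, which is dense by the previous paragraph. Baire's theorem gives (2).

For (3), we may assume that we are in the setting of Section~\ref{linear}. If a row $a\in R^m$ satisfies $a\bar J=0$, then it annihilates $(I^e)^{\oplus m}$, so $a=0$. Let ${\bf Q}$ be the normal closure of the $r_j$ in $\tF$. The five-term sequence of $\NN=\widetilde\NN/{\bf Q}$ gives an exact sequence
\[
0\to H_2(\NN,\Fp)\to{\bf Q}/{\bf Q}^p[{\bf Q},\widetilde\NN]\to R^t .
\]
The middle term is generated by the $r_j$ as an $R$-module, and the resulting map $R^m\to R^t$ is the injective map $a\mapsto a\bar J$. So $H_2(\NN,\Fp)=0$ and $\NN$ is free. Since $\GG/\NN\cong\FF$ is also free, (3) follows.
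\end{proof}

\section{Groups with few relations}\label{few}

Let $\tF$ be a free pro-$p$ group of rank $n$, let $r_1,\dots,r_m\in\Phi(\tF)$ with $m\geq1$, and let $\GG$ be the pro-$p$ group with these relations. Then $V=\Hom(\tF,\Fp)=\Hom(\GG,\Fp)$ carries the forms $\omega_j=\omega_{r_j}$ of Section~\ref{prelim}.

Let $W\subseteq V$ consist of the reductions modulo $p$ of the homomorphisms $\GG\to\Z_p$. Let $L$ be the smallest direct summand of $\tF_{\ab}\cong\Z_p^n$ that contains the images of the $r_j$. Then $W$ is the annihilator of $L$, so it has codimension at most $m$ in $V$.

Choose a basis of $\tF$, part of which maps to a basis of $L$. Setting this part equal to $1$, we obtain a free quotient $\tF^\flat$ with $\Hom(\tF^\flat,\Fp)=W$. The images $r_j^\flat$ of the relations lie in $[\tF^\flat,\tF^\flat]$. In particular, the forms $\omega_j$ are alternating on $W$.

\begin{prop}\label{plane}
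Suppose that there are $\alpha,\beta\in W$ that satisfy the following conditions.
\begin{enumerate}
\item We have $\omega_j(\alpha,\beta)=0$ for all $j$.
\item The $2m$ linear forms $\omega_j(\alpha,-)$ and $\omega_j(\beta,-)$ are linearly independent on $W$.
\end{enumerate}
Then, for a suitable basis of $\tF$, the group $\GG$ satisfies the hypothesis of Theorem~\ref{D} with $d=2$. In particular, $\GG$ is non-abelian and fully residually free, and it has cohomological dimension at most $2$.
\end{prop}
\begin{proof}
By (2), the elements $\alpha$ and $\beta$ are linearly independent. So we can choose the above basis in such a way that the generators of $\tF^\flat$ are $x_1,x_2,z_1,\dots,z_s$, with $x_1^*=\alpha$ and $x_2^*=\beta$. Call the remaining generators $z_{s+1},\dots,z_t$. The $2m$ forms in (2) vanish on $\alpha$ and $\beta$. Hence the $2m\times s$ matrix $\big(\omega_j(x_a^*,z_l^*)\big)$, with rows indexed by the pairs $(j,a)$, has rank $2m$.

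Let $\zeta\in\Phi(\FF)^t$. By (\ref{foxlin}),
\[
(\bar J_\zeta)_{jl}\equiv\sum_{a=1}^2\omega_j(x_a^*,z_l^*)(x_a-1)\pmod{I^2}.
\]
So the first $s$ columns of $\bar J_\zeta$ lie in $I^{\oplus m}$ and span $(I/I^2)^{\oplus m}$. By Nakayama's lemma, they generate the right module $I^{\oplus m}$. Therefore every solution in $\Phi(\FF)^t$ is regular, and it only remains to find one.

We set $z_l=1$ for $l>s$ and solve the equations $r_j^\flat=1$. Let $J^\flat$ be their matrix at $(1,\dots,1)$, and let $\mathfrak a$ be the augmentation ideal of $\La$. Since $r_j^\flat\in[\tF^\flat,\tF^\flat]$, the entries of $J^\flat$ lie in $\mathfrak a$. As $\mathfrak a/(p\mathfrak a+\mathfrak a^2)=I/I^2$, the same computation and Nakayama's lemma give $J^\flat\La^s=\mathfrak a^{\oplus m}$. Thus $\FF$ acts trivially on the cokernel of $J^\flat$.

The element $r_j^\flat(1,\dots,1)$ lies in $[\FF,\FF]$. By (1), it is congruent modulo $[[\FF,\FF],\FF]$ to a power of $[x_1,x_2]^p$, and hence to a power of $[x_1^p,x_2]$. So it lies in $[\Phi(\FF),\FF]$. Lemma~\ref{lift}, with $\KK=\FF$ and $\EE=\Phi(\FF)$, now gives a solution with entries in $\Phi(\FF)$.
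\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Take a minimal presentation of $\GG$. It has $m$ relations, and they lie in the Frattini subgroup. Evaluation on the relations identifies $H^2(\GG,\Fp)$ with $\Fp^m$. Under this identification the components of the cup product are, up to sign, the forms $\omega_j$ \cite[Proposition 3.9.13]{NSW}. So every non-trivial combination $\omega_\lambda=\sum_j\lambda_j\omega_j$ has rank at least $5m$ on $V$, and hence rank at least $3m$ on $W$.

Choose $\alpha,\beta\in W$ independently and uniformly. For fixed $\alpha$, condition (1) of Proposition~\ref{plane} consists of $m$ linear equations in $\beta$. So it holds with probability at least $p^{-m}$. For each $(\lambda,\mu)\neq(0,0)$, the linear form $\omega_\lambda(\alpha,-)+\omega_\mu(\beta,-)$ vanishes on $W$ with probability at most $p^{-3m}$. So condition (2) fails with probability at most $(p^{2m}-1)p^{-3m}<p^{-m}$. Hence some pair satisfies both conditions.
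\end{proof}

\section{Splittings}

A pro-$p$ group {\bf splits over} a subgroup ${\bf C}$ if it is a pro-$p$ HNN extension with associated subgroup ${\bf C}$, or an amalgamated free pro-$p$ product ${\bf A}\amalg_{\bf C}{\bf B}$ with ${\bf A}\neq{\bf C}\neq{\bf B}$. We use the following theorem.

\begin{thm}[Chatzidakis and Zalesskii \cite{CZ22}]\label{CZ}
A finitely generated pro-$p$ group that acts on a pro-$p$ tree without a global fixed point splits over the stabiliser of some edge.
\end{thm}

We keep the notation of Section~\ref{few}. Two subspaces $P,Q\subseteq V$ are {\bf orthogonal} if $\omega_j(P,Q)=0$ for all $j$.

\begin{lemma}\label{orth}
Suppose that $\GG$ splits over a subgroup ${\bf C}$ generated by $k$ elements, where $k\leq n-2$. Then there are non-zero orthogonal subspaces $P,Q\subseteq V$ with $P\cap Q=0$ and $\dim P+\dim Q\geq n-k$.
\end{lemma}
\begin{proof}
By (\ref{heis}), we have $\omega_j(\alpha,\beta)=0$ for all $j$ as soon as $\alpha$ and $\beta$ are the $(1,2)$ and $(2,3)$ entries of a homomorphism $\GG\to\mathrm{UT}_3(\Fp)$.

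Suppose first that $\GG={\bf A}\amalg_{\bf C}{\bf B}$. Let $P$ and $Q$ be the annihilators of ${\bf A}$ and ${\bf B}$. A proper subgroup of a pro-$p$ group is killed by some non-zero homomorphism to $\Fp$. So the universal property of the amalgam shows that $P$ and $Q$ are non-zero, and that $P\oplus Q$ is the annihilator of ${\bf C}$. This annihilator has codimension at most $k$. For $\alpha\in P$ and $\beta\in Q$, the maps
\[
g\mapsto1+\beta(g)E_{23}\ \text{ on } {\bf A},\qquad g\mapsto1+\alpha(g)E_{12}\ \text{ on } {\bf B}
\]
are both trivial on ${\bf C}$. Together they define the required homomorphism.

Suppose now that $\GG$ is an HNN extension with base ${\bf A}$ and stable letter $s$. Let $P$ be spanned by the homomorphism that kills ${\bf A}$ and sends $s$ to $1$. Let $Q$ be the annihilator of ${\bf C}$ and $s$. Then $P\cap Q=0$ and $\dim Q\geq n-k-1\geq1$. Each $\beta\in Q$ vanishes on both associated subgroups, since they are conjugate in $\GG$. So the assignments $g\mapsto1+\beta(g)E_{23}$ on ${\bf A}$ and $s\mapsto1+E_{12}$ define the required homomorphism.
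\end{proof}

\begin{cor}\label{notL}
Suppose that $1\leq k\leq n-2$ and that there are no subspaces $P,Q$ as in Lemma~\ref{orth}. Then $\GG$ fixes a vertex whenever it acts on a pro-$p$ tree whose edge stabilisers can be generated by $k$ elements. If $\GG$ is moreover non-abelian, then $\GG\notin\LL$.
\end{cor}
\begin{proof}
The first claim follows from Theorem~\ref{CZ} and Lemma~\ref{orth}. For the second, suppose that $\GG$ embeds into a group in $\mathcal G_h$, with $h$ minimal. A free pro-$p$ group of rank $n\geq3$ splits over the trivial group, so $h\geq1$. The ambient group $\HH\amalg_{\bf C}{\bf A}$ acts on its standard pro-$p$ tree. The edge stabilisers are conjugates of ${\bf C}$, and the vertex stabilisers are conjugates of $\HH$ and ${\bf A}$ \cite[Section 2]{KZ11}. By the first claim, $\GG$ embeds into $\HH$ or into ${\bf A}$. This contradicts either the minimality of $h$ or the assumption that $\GG$ is non-abelian.
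\end{proof}

\subsection{The explicit example}

\begin{proof}[Proof of Theorem~\ref{A}]
The relations lie in the commutator subgroup, so $W=V=\Fp^3\oplus\Fp^3$. Writing elements of $V$ as pairs of columns, the two forms are
\begin{align*}
\omega_1\big((a,b),(a',b')\big)&=a^{\top}b'-a'^{\top}b,\\
\omega_2\big((a,b),(a',b')\big)&=a^{\top}\Theta b'-a'^{\top}\Theta b .
\end{align*}
The form $\omega_1$ is non-degenerate. The operator $T(a,b)=(\Theta^{\top}a,\Theta b)$ has no eigenvectors in $V$, and
\[
\omega_2(v,v')=\omega_1(Tv,v')=\omega_1(v,Tv').
\]

Choose $a\neq0$, and then $b\neq0$ with $a^{\top}b=a^{\top}\Theta b=0$. Put $\alpha=(a,0)$ and $\beta=(0,b)$. Then $\omega_1(\alpha,\beta)=\omega_2(\alpha,\beta)=0$, and the vectors $\alpha,T\alpha,\beta,T\beta$ are linearly independent. By Proposition~\ref{plane}, the group $\GG$ is non-abelian and fully residually free.

It remains to verify the hypothesis of Corollary~\ref{notL} with $k=1$. Suppose that $P$ and $Q$ are as in Lemma~\ref{orth}. After exchanging and shrinking them, we may assume that $\dim P\in\{1,2\}$ and $\dim P+\dim Q=5$. Let $P^\perp$ be the largest subspace orthogonal to $P$. It is the $\omega_1$-orthogonal complement of $P+TP$. Since it contains $Q$,
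\[
\dim(P+TP)\leq6-\dim Q=\dim P+1 .
\]
If $\dim P=2$, this gives $P\cap TP\neq0$, so $P$ is spanned by $v$ and $Tv$ for some $v$. Thus, in both cases, $P\subseteq\Fp[T]v$ for some $v=(a,b)$. Now
\[
\omega_1(T^iv,T^jv)=a^{\top}\Theta^{i+j}b-a^{\top}\Theta^{i+j}b=0
\]
for all $i,j\geq0$, so $P\subseteq P^\perp$. Hence $P^\perp$ contains $P\oplus Q$, which has dimension $5$. But $T$ has no eigenvectors, so $\dim(P+TP)\geq2$ and $\dim P^\perp\leq4$. This contradiction completes the proof.
\end{proof}

\subsection{Random groups}

\begin{proof}[Proof of Theorem~\ref{B}]
We condition on the images of the $r_j$ in $\tF_{\ab}$. This fixes $W$, which has dimension at least $n-m$. The $r_j$ are then independent and uniform in given cosets of $[\tF,\tF]$. So each $\omega_j$ is the sum of a fixed form and a uniformly distributed alternating form, independently for different $j$. In particular, the restrictions of the $\omega_j$ to $W$ are independent uniform alternating forms.

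We first apply Proposition~\ref{plane}. Fix $0\neq\alpha\in W$, and reveal the linear forms $\omega_j(\alpha,-)$ on $W$. They are independent and uniform among the forms that vanish on $\alpha$. Their common kernel has dimension at least $n-2m\geq2$, so we can choose in it a vector $\beta\notin\Fp\alpha$. Then condition (1) holds. Given these choices, the forms $\omega_j(\beta,-)$ are independent and uniform among the forms on $W$ that vanish on $\alpha$ and $\beta$. Consequently, any fixed non-trivial combination of the $2m$ forms vanishes with probability at most $p^{-(n-m-2)}$. So condition (2) fails with probability at most $p^{\,3m+2-n}$.

We now estimate the probability that there are subspaces $P,Q$ as in Lemma~\ref{orth} with $k=2$. After shrinking them, we may assume that their dimensions $a,b\geq1$ satisfy $a+b=n-2$. The number of subspaces of $V$ of dimension $a$ is at most $4p^{a(n-a)}$. Since $a+b\leq ab+1$, the number of pairs $(P,Q)$ is at most
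\[
16\,p^{\,2ab+2(a+b)}\leq16\,p^{\,4ab+2}.
\]
When $P\cap Q=0$, a uniform alternating form restricts to a uniform bilinear map on $P\times Q$. So a given pair is orthogonal with probability $p^{-mab}\leq p^{-5ab}$. As $ab\geq n-3$, summing over $a$ gives a total probability of at most $16\,n\,p^{\,5-n}$.

Outside these two events, $\GG$ is non-abelian and fully residually free, and it has cohomological dimension at most $2$. Its abelian subgroups are therefore generated by at most two elements. Corollary~\ref{notL}, with $k=2$, gives the remaining assertions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bau62} G.~Baumslag, On generalised free products, \emph{Math. Z.} \textbf{78} (1962), 423--438.

\bibitem{CKR16} M.~Casals-Ruiz, I.~Kazachkov and V.~Remeslennikov, Pro-Hall $R$-groups and groups discriminated by the free pro-$p$ group, \emph{J. Group Theory} \textbf{19} (2016); arXiv:1803.00478.

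\bibitem{CZ22} Z.~Chatzidakis and P.~Zalesskii, Pro-$p$ groups acting on trees with finitely many maximal vertex stabilizers up to conjugation, \emph{Israel J. Math.} \textbf{247} (2022), 593--634.

\bibitem{DDMS} J.~D. Dixon, M.~P.~F. du~Sautoy, A.~Mann and D.~Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.

\bibitem{Jai24} A.~Jaikin-Zapirain, Free $\mathbb{Q}$-groups are residually torsion-free nilpotent, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{57} (2024).

\bibitem{KM98} O.~Kharlampovich and A.~Myasnikov, Irreducible affine varieties over a free group II, \emph{J. Algebra} \textbf{200} (1998), 517--570.

\bibitem{KZ10} D.~H. Kochloukova and P.~A. Zalesskii, Fully residually free pro-$p$ groups, \emph{J. Algebra} \textbf{324} (2010), 782--792.

\bibitem{KZ11} D.~H. Kochloukova and P.~A. Zalesskii, On pro-$p$ analogues of limit groups via extensions of centralizers, \emph{Math. Z.} \textbf{267} (2011), 109--128; arXiv:1107.2331.

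\bibitem{Lab67} J.~Labute, Classification of Demushkin groups, \emph{Canad. J. Math.} \textbf{19} (1967), 106--132.

\bibitem{Mor21} I.~Morales, \emph{Embeddings into pro-$p$ groups and the construction of parafree groups}, Master's thesis, Universidad Aut\'onoma de Madrid, 2021; arXiv:2109.12341.

\bibitem{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem{RZ} L.~Ribes and P.~Zalesskii, \emph{Profinite groups}, 2nd ed., Springer, 2010.

\bibitem{Sel01} Z.~Sela, Diophantine geometry over groups I: Makanin--Razborov diagrams, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{93} (2001), 31--105.

\bibitem{SZ14} I.~Snopce and P.~Zalesskii, Subgroup properties of pro-$p$ extensions of centralizers, \emph{Selecta Math.} \textbf{20} (2014), 465--489; arXiv:1205.5574.

\bibitem{Son74} J.~Sonn, Epimorphisms of Demushkin groups, \emph{Israel J. Math.} \textbf{17} (1974), 176--190.

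\bibitem{SZ26} H.~Souza and P.~Zalesskii, Revisiting fully residually free Demushkin groups, preprint, 2026; arXiv:2603.16814.

\bibitem{Sta65} J.~Stallings, Homology and central series of groups, \emph{J. Algebra} \textbf{2} (1965), 170--181.

\bibitem{Wil98} J.~S. Wilson, \emph{Profinite groups}, Clarendon Press, 1998.

\end{thebibliography}

\end{document}
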